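# Rational points on Hilbert schemes of K3 surfaces and birational dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a K3 surface of geometric Picard rank at least two over a number field, and let $n\ge2$. We prove that the Hilbert scheme $S^{[n]}$ has the potential Hilbert property, unless its Néron–Severi lattice is a rescaling of one of finitely many lattices. No automorphism or elliptic fibration on $S$ is required. The proof rests on an irreducibility theorem for birational self-maps of hyperkähler varieties of any dimension.

## 1. Introduction

### 1.1. Hilbert property and hyperkähler varieties

A variety $X$ over a number field $k$ has the *Hilbert property* if $X(k)$ is not thin [Se1, §3.1]. It has the *potential Hilbert property* if this holds over a finite extension of $k$. Conjectures of Campana and Corvaja–Zannier [CZ], [CDJLZ, Conjecture 1.7] predict the potential Hilbert property for every hyperkähler variety.

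For K3 surfaces, the prediction is known in the presence of two elliptic fibrations [GM]. Gvirtz-Chen, Huang, Ji and Xie [GHJX] proved it in the presence of an automorphism of positive entropy. They leave open the remaining surfaces of zero entropy. For the non-elliptic surfaces among these, even potential density is open in general.

In higher dimension, Xu [X1] proved the potential Hilbert property for generalized Kummer varieties. Other work concerns the weaker property of potential density. Hassett and Tschinkel [HT1] showed that for each K3 surface $S$ it holds for $S^{[n]}$ for *some* $n$. Gong [Go] proved it in the presence of a rational Lagrangian fibration. Varieties of lines on cubic fourfolds are treated in [AV], [HT2] and [X2].

### 1.2. Statement of the main result

For $n\geq 2$, the Beauville–Bogomolov form gives
$$\operatorname{NS}(S^{[n]}_{\bar k})=\operatorname{NS}(S_{\bar k})\oplus\langle 2-2n\rangle .$$
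Two lattices are *similar* if they become isometric after multiplying one of the forms by a positive rational number.

**Theorem 1.1.** *There is a finite set $\mathcal E$ of lattices with the following property. Let $S$ be a K3 surface over a number field $k$ with $\rho(S_{\bar k})\ge2$, and let $n\ge2$. If $\operatorname{NS}(S^{[n]}_{\bar k})$ is not similar to a member of $\mathcal E$, then $S^{[n]}$ has the potential Hilbert property.*

On the surface itself, this gives Hilbert's irreducibility theorem for points of degree $n$.

**Corollary 1.2.** *For $S$ and $n$ as in Theorem 1.1, outside the exceptional cases, there is a finite extension $K/k$ such that every cover of $S_K$ has irreducible fibres over a Zariski dense set of closed points of degree $n$.*

**Remarks 1.3.**

(i) For fixed $n$, only finitely many lattices $\operatorname{NS}(S_{\bar k})$ are excluded. For fixed $S$, only finitely many $n$ are excluded. Among surfaces containing a smooth rational curve over $\bar k$, only finitely many pairs $(\operatorname{NS}(S_{\bar k}),n)$ are excluded altogether. This last class contains every surface of Picard rank at least two not covered by [GM] and [GHJX].

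(ii) The theorem applies to infinitely many families of non-elliptic surfaces with finite automorphism group; see §6. The relevant dynamics then exists only on the Hilbert scheme.

(iii) Theorem 2.6 is a criterion over the ground field, valid in every dimension and deformation type. In dimension two it is [GHJX, Theorem 2.2], of which we obtain a proof without laminar currents.

(iv) We do not settle the case $n=1$ for surfaces of zero entropy, and we prove nothing in Picard rank one. The set $\mathcal E$ comes from a finiteness theorem of Nikulin and is not computed here.

### 1.3. Notation and conventions

Unless a number field is specified, varieties, maps and closed subschemes are defined over $\bar{\mathbb Q}\subset\mathbb C$. There is one exception: a *rational curve* on $X$ is a nonconstant morphism $u:\mathbb P^1_{\mathbb C}\to X_{\mathbb C}$, which need not descend to $\bar{\mathbb Q}$. This allows us to treat the generic member of a family as a single curve. If $u$ is not contained in a closed subscheme $T$, then $N(T,u)$ denotes the length of $u^{-1}(T)$.

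A *cover* is a generically finite surjective morphism of degree at least two between smooth projective geometrically integral varieties.

Let $X$ be a projective hyperkähler manifold of dimension $d$, with symplectic form $\sigma$, Beauville–Bogomolov form $q$ and a very ample class $L$. A birational self-map $f$ is an open immersion on its domain of definition. It is therefore an isomorphism in codimension one, and $\operatorname{Bir}(X)$ acts on $\operatorname{NS}(X)$ by isometries.

We call $f$ *loxodromic* if $f^*$ has spectral radius $\lambda>1$. There are then isotropic classes $\theta^\pm$ on the boundary of the positive cone with $f^*\theta^\pm=\lambda^{\pm1}\theta^\pm$. Their common orthogonal complement is negative definite. We call $f$ *strongly loxodromic* if, in addition, no prime divisor is $f$-periodic.

A rational curve $u$ has a *regular orbit* if every $f^j$, $j\ge0$, is defined along its image. We then put $u_j=f^j\circ u$. The orbit is *dense* if no proper closed subset defined over $\bar{\mathbb Q}$ contains all the $u_j$.

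### 1.4. Strategy of the proof

As in [GHJX], we show that most curves in an orbit do not lift to a given cover, by bounding their tangencies with the branch divisor from above and from below. Both bounds require different arguments in higher dimension.

**Step 1: Few tangencies.** Tangency is a condition of codimension two in $\mathbb P(T_X)$. We construct a section that vanishes to high order along $m$ dynamical pullbacks of this condition at once. It bounds the average proportion of tangencies by $O(m^{-1/2})$. Dimension counts of this kind are familiar from bounds for greatest common divisors along orbits; compare [Mat].

**Step 2: Many tangencies.** We form the fibre product of $m$ dynamical pullbacks of the cover and apply Diskant's inequality. This shows that lifted curves meet the ramification divisor with at least the expected frequency.

**Step 3: Curves on Hilbert schemes.** Adding a moving point of a rational curve in $S$ gives a divisor in $S^{[n]}$ ruled over $S^{[n-1]}$. Its generic ruling avoids the indeterminacy locus of every birational map, and this permits induction on $n$. To start the induction at $n=2$, we use only the rulings over a suitable genus one curve in $S$.

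### 1.5. Organization of the paper

In §2 we deduce Theorem 1.1 from the lifting statement Theorem 2.1, and reduce the latter to three propositions. They are proved in §§3–5. Section 6 contains examples.

## 2. Lifting orbits of rational curves to covers

**Theorem 2.1.** *Let $X$ be a projective hyperkähler manifold, $f\in\operatorname{Bir}(X)$ strongly loxodromic, and $u$ a rational curve with regular dense orbit. For every cover $\pi:Y\to X$, the set of $j$ such that $u_j$ lifts to $Y$ has density zero.*

We first record the arithmetic consequence.

**Corollary 2.2.** *Suppose that $X$ and $f$ are defined over a number field $k$. Let $B$ be a geometrically integral $k$-variety with $B(k)$ Zariski dense, and let $\nu:B\times\mathbb P^1\to X$ be a $k$-morphism. If the geometric generic member of this family has a regular dense orbit, then $X$ has the Hilbert property over $k$.*

*Proof.* Take finitely many covers $Y_i\to X$ and a dense open set $X^\circ$ over which they are finite étale. By Theorem 2.1 and Proposition 2.9 below, some $u_j$ meets $X^\circ$ and lifts to no $Y_i$.

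Every component of the pullback of $Y_i$ to $u_j^{-1}(X^\circ)$ then has degree at least two. By spreading out, the same holds geometrically for $f^j\circ\nu_b$ when $b$ lies in a dense open subset of $B$. Choose such a $b\in B(k)$. Hilbert's theorem on $\mathbb P^1$ gives a point of $X^\circ(k)$ that lifts to no $Y_i(k)$. ∎

### 2.1. Eliminating periodic divisors

**Lemma 2.3.** *Let $f$ be loxodromic and $\Delta$ a prime divisor. Then $q(\Delta,\theta^\pm)\ge0$. Either number vanishes if and only if $\Delta$ is periodic, and in that case $q(\Delta)<0$.*

*Proof.* Up to positive factors, $\theta^\pm=\lim\lambda^{-j}(f^{\pm j})^*L$, which gives the inequalities. If either pairing vanishes, the forward or backward orbit of the class of $\Delta$ is bounded, so this class is periodic. A periodic class is orthogonal to both $\theta^\pm$, so $q(\Delta)<0$. Distinct prime divisors pair nonnegatively [Bo, §4]. Hence $\Delta$ is the only prime divisor in its class, and it is periodic. The converse is clear. ∎

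Let $\Lambda$ be a hyperbolic lattice and $\mathcal M$ a chamber for the group generated by all reflections of $\Lambda$ in negative vectors. Following Nikulin, call $\Lambda$ *reflective* if some nonzero vector of $\Lambda$ has a finite orbit under the stabilizer of $\mathcal M$ in $O(\Lambda)$. This includes his elliptic, parabolic and hyperbolic types.

**Theorem 2.4** (Nikulin [Ni]; see also [GN]). *In each rank at least three, there are finitely many reflective hyperbolic lattices up to similarity.*

**Lemma 2.5.** *If $\operatorname{NS}(X)$ has rank at least three and is not reflective, then $X$ has a strongly loxodromic birational self-map.*

*Proof.* Let $\mathcal F$ be the set of classes in the positive cone that pair positively with every prime divisor of negative square. We use the following facts from [Mar, §6].

- The reflections in these divisors are integral, and $\mathcal F$ is an open chamber for the group they generate.
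- The Hodge monodromy group permutes the chambers and has finite index image in $O(\operatorname{NS}(X))$.
- The stabilizer of $\mathcal F$ in that group is induced by $\operatorname{Bir}(X)$.

Choose $\mathcal M\subset\mathcal F$. The image $G$ of $\operatorname{Bir}(X)$ in $O(\operatorname{NS}(X))$ then contains a finite index subgroup of the stabilizer of $\mathcal M$. Thus no nonzero lattice vector has a finite $G$-orbit. A group of integral isometries without loxodromic elements is finite or fixes a rational isotropic ray. Hence there is a loxodromic $f_0\in\operatorname{Bir}(X)$. Let $\theta^\pm$ be its eigenclasses.

The set $\mathcal P$ of $f_0$-periodic prime divisors is finite, because their mirrors contain $\theta^++\theta^-$ and the mirrors are locally finite. Suppose that $\mathcal P\ne\varnothing$. Its members have infinite $G$-orbits, and a group is not a finite union of cosets of subgroups of infinite index [Ne]. So some $g\in G$ satisfies $g\mathcal P\cap\mathcal P=\varnothing$.

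By Lemma 2.3, the rays of $\theta^\pm$ and $g\theta^\pm$ are distinct, and $\theta^++g\theta^+\in\mathcal F$. Put $\phi=f_0^*$. For large $a$, the isometry $\phi^ag\phi^{-a}g^{-1}$ is loxodromic, and its attracting and repelling rays tend to those of $\theta^+$ and $g\theta^+$. The plane spanned by its eigenclasses therefore meets $\mathcal F$. By Lemma 2.3, a birational map inducing it has no periodic prime divisor. ∎

### 2.2. Ruled divisors

**Theorem 2.6.** *Let $X$ be a hyperkähler variety over a number field $k$, with a strongly loxodromic birational self-map $f$ defined over $k$. Let $B$ be a geometrically integral $k$-variety, and let $\nu:B\times\mathbb P^1\dashrightarrow X$ be a rational map over $k$ that is generically finite onto a divisor. Then the generic member of this family has a regular dense orbit. If $B(k)$ is Zariski dense, then $X$ has the Hilbert property over $k$.*

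*Proof.* We first recall why every component of the indeterminacy locus $\operatorname{Ind}(g)$ of $g\in\operatorname{Bir}(X)$ is uniruled. For a point $(x,y)$ of the graph, we have $x\in\operatorname{Ind}(g)$ if and only if $y\in\operatorname{Ind}(g^{-1})$, since both maps are open immersions where defined. For such a point, the total transform of $y$ under $g^{-1}$ is positive-dimensional and rationally chain connected. It contains $x$ and lies in $\operatorname{Ind}(g)$.

Shrink $B$ so that it is smooth and $\nu$ is a morphism. The nonzero form $\nu^*\sigma^{d/2-1}$ is pulled back from $B$. Suppose that the generic curve meets $\operatorname{Ind}(f^j)$. Then some subvariety dominating $B$ maps into $\operatorname{Ind}(f^j)$; let $\Gamma$ be the closure of its image. The restriction of $\sigma^{d/2-1}$ to $\Gamma$ is nonzero. So $\Gamma$ has dimension $d-2$, is a component of $\operatorname{Ind}(f^j)$, and is not uniruled. This is a contradiction.

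The orbit is therefore regular. It is dense because the divisor is not periodic. Corollary 2.2 gives the last assertion. ∎

We also need the growth of degrees along a regular orbit. We have $\deg u_j^*\alpha=\deg u^*(f^j)^*\alpha$, and hence
$$\deg u_j^*\alpha=\lambda^j\ell(\alpha)+O(1),\qquad \ell(\alpha)=c\,q(\alpha,\theta^-),\tag{1}$$
where $c\ge0$ depends only on the class of $u$. Rational curves of bounded degree lie in a proper closed subset of $X$. Thus $c>0$ when the orbit is dense. In the setting of Theorem 2.1, Lemma 2.3 then gives
$$\ell(\Delta)>0\quad\text{for every prime divisor }\Delta.\tag{2}$$

### 2.3. Hilbert squares

For $n=2$, Theorem 2.6 would require dense rational points on $S$. The next lemma allows us to avoid this. It uses the specialization method of Terasoma and Green–Griffiths–Paranjape [GGP], which was applied to potential density in [AV] and [X2, §2].

**Lemma 2.7.** *Every K3 surface $S$ over $\bar{\mathbb Q}$ contains a curve of geometric genus one, defined over $\bar{\mathbb Q}$, whose complex points are not all rationally equivalent in $S_{\mathbb C}$.*

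*Proof.* By [Hu, Corollary 13.2.2], there is a smooth projective family $p:\mathcal C\to B$ of genus one curves over a smooth affine curve, with a dominant morphism $a:\mathcal C\to S$. Define these data and a point of $S$ over a number field $k$.

Let $T\subset H^2(S_{\bar k},\mathbb Q_l)$ be the orthogonal complement of the divisor classes. We use continuous étale cohomology. Since $H^1(S_{\bar k},\mathbb Q_l)=0$ and $S(k)\ne\varnothing$, the Hochschild–Serre spectral sequence lifts the inclusion of $T$ to a class $\eta\in H^2(S,T^\vee)$. As $T$ restricts to zero on the fibres of $p$, the class $a^*\eta$ has a Leray component
$$\gamma\in H^1(B,R^1p_*\mathbb Q_l\otimes T^\vee).$$
The pullback of the symplectic form is nonzero in the cohomology of $\mathcal C_{\mathbb C}$, and $H^2(B_{\bar k},\mathbb Q_l)=0$. Hence $\gamma\ne0$.

View $\gamma$ as a nonsplit extension of $l$-adic representations of $\pi_1(B)$. By [Se2, §10.6], there is a closed point $b$ whose Galois group has the same image as $\pi_1(B)$ in this extension. Then $\gamma_b\neq0$, and this remains true over every finite extension of $k(b)$.

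Suppose that all complex points of $a(\mathcal C_b)$ are rationally equivalent. By [BS], over a finite extension $k'$, a nonzero multiple of the graph of $a|_{\mathcal C_b}$ is rationally equivalent to
$$\mathcal C_b\times z+\sum_i x_i\times D_i,$$
where $z$ is a zero-cycle and the $D_i$ are divisors on $S$. Apply these correspondences to $\eta$. The first gives a class from $H^2(k',T^\vee)$. The others give zero, because $T$ is orthogonal to $D_i$. Thus $\gamma_b$ vanishes over $k'$, a contradiction. In particular, $a(\mathcal C_b)$ is a non-rational curve, so it has geometric genus one. ∎

**Proposition 2.8.** *Let $S$ be a K3 surface over a number field, and let $n\geq2$. Assume that $S^{[n]}$ has, geometrically, a strongly loxodromic birational self-map $f$. If $n\ge3$, assume also that $S^{[n-1]}$ has potentially dense rational points. Then $S^{[n]}$ has the potential Hilbert property.*

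*Proof.* Let $\mu:\mathbb P^1\to S$ be the normalization of a rational curve defined over $\bar{\mathbb Q}$ [Hu, Chapter 13]. The map
$$S^{[n-1]}\times\mathbb P^1\dashrightarrow S^{[n]},\qquad(\xi,t)\mapsto\xi+\mu(t)\tag{3}$$
is birational onto a divisor. For $n\ge3$ we apply Theorem 2.6 over a finite extension.

Let $n=2$, and let $a:E\to S$ normalize a curve given by Lemma 2.7. Put $u(t)=a(x)+\mu(t)$, where $x\in E(\mathbb C)$ is generic over $\bar{\mathbb Q}$. The curve $E$ has infinitely many points over a suitable number field. By Corollary 2.2, it suffices to show that $u$ has a regular dense orbit.

*Regularity.* If $u$ meets $\operatorname{Ind}(f^j)$, then some curve in $E\times\mathbb P^1$ dominating $E$ maps to a curve $\Gamma\subset\operatorname{Ind}(f^j)$. A birational map of projective symplectic fourfolds is a composition of Mukai flops [WW]. At some first step of such a factorization of $f^j$, the strict transform of $\Gamma$ lies in a flopped plane. By birational invariance of $\mathrm{CH}_0$, the general points of $\Gamma$ are rationally equivalent in $S^{[2]}_{\mathbb C}$.

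The universal subscheme induces a map to $\mathrm{CH}_0(S_{\mathbb C})$. Since the class of $\mu(t)$ is constant, all points of $a(E)$ are rationally equivalent. This contradicts the choice of $E$.

*Density.* Let $V_j$ be the closure of $u_j$ over $\bar{\mathbb Q}$. It is a surface birational to $E\times\mathbb P^1$, with generic ruling $u_j$. The curve $u$ has the same class as the generic ruling of (3). By Theorem 2.6 and (1), $\deg u_j^*L$ tends to infinity.

If $V_i=V_j$ with $i<j$, then $f^{j-i}$ preserves the unique ruling of $V_i$, and the degrees are eventually periodic. The $V_j$ are therefore distinct. The closures of $\bigcup_{j\ge i}V_j$ stabilize to an invariant closed set of dimension at least three. As there is no periodic divisor, this set is $S^{[2]}$. ∎

### 2.4. Proof of Theorem 1.1 and Corollary 1.2

Put $\Lambda=\operatorname{NS}(S_{\bar k})$ and $\Lambda_i=\Lambda\oplus\langle2-2i\rangle$ for $i\geq 2$. The ranks of the $\Lambda_i$ lie between $3$ and $21$. By Theorem 2.4, we may include in $\mathcal E$ representatives of all similarity classes of reflective lattices of these ranks.

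Suppose first that $\Lambda$ does not represent $-2$. Then $S_{\bar k}$ is elliptic or has an infinite automorphism group [Hu, §15.2]. By [BT], rational points are potentially dense on $S$, and hence on $S^{[n-1]}$. If $\Lambda_n$ is not reflective, Lemma 2.5 and Proposition 2.8 apply.

Now suppose that $\Lambda$ represents $-2$. A similarity class contains only finitely many integral lattices representing $-2$, and
$$|\det\Lambda_i|=(2i-2)|\det\Lambda|.$$
There are finitely many lattices of bounded rank and determinant. So $\Lambda_i$ is reflective for only finitely many such pairs $(\Lambda,i)$. If $\Lambda$ occurs in none of these pairs, then Lemma 2.5 and Proposition 2.8 prove the theorem for all $n\ge2$ by induction.

Finitely many $\Lambda$ remain. For each of them, [HT1, Theorem 6.1] gives an integer $n_0$, bounded in terms of $\Lambda$, such that $S^{[n_0]}$ has potentially dense rational points. Adding cycles gives the same for every multiple of $n_0$. Start the induction at a multiple exceeding all $i$ with $\Lambda_i$ reflective. This leaves finitely many pairs $(\Lambda,n)$, and we add their lattices $\Lambda_n$ to $\mathcal E$. This proves Theorem 1.1.

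For the corollary, choose $K$ such that $\operatorname{Sym}^nS_K$ has the Hilbert property. For a cover $Y\to S_K$, consider
$$Y\times\operatorname{Sym}^{n-1}S_K\longrightarrow S_K\times\operatorname{Sym}^{n-1}S_K\longrightarrow\operatorname{Sym}^nS_K .$$
The composite has integral fibres over a dense set of $K$-points [Se1, §3.3]. These give closed points of degree $n$ on $S_K$ with integral fibre in $Y$. ∎

### 2.5. Outline of the proof of Theorem 2.1

From now until the end of §5 we keep the hypotheses of Theorem 2.1. Let $P=\mathbb P(T_X)$ be the bundle of tangent lines, and let $\tilde u_j:\mathbb P^1_{\mathbb C}\to P_{\mathbb C}$ be the tangent lift of $u_j$.

**Proposition 2.9.** *For every proper closed subset $Z\subset P$, the set of $j$ such that $\tilde u_j$ lies in $Z$ has density zero. In particular, the same holds for $u_j$ and proper closed subsets of $X$.*

Fix a nonprincipal ultrafilter on $\mathbb N$. For a bounded sequence $(a_j)$, let $\mathbb E(a_j)$ be the limit of its Cesàro averages along this ultrafilter. This mean is linear, positive and invariant under shifts. It ignores sets of density zero, so we allow sequences to be undefined on such sets.

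For a prime divisor $\Delta$, put
$$\tau(\Delta,u_j)=\sum_{t\in\mathbb P^1}\max\bigl(\operatorname{ord}_t u_j^*\Delta-1,\,0\bigr).$$

**Proposition 2.10.** *We have $\mathbb E\bigl(\lambda^{-j}\tau(\Delta,u_j)\bigr)=0$.*

Let $I$ be the set of $j$ for which $u_j$ lifts to $Y$, and choose a lift $v_j$ for each $j\in I$.

**Proposition 2.11.** *For every divisor $R$ on $Y$,*
$$\mathbb E\bigl(1_I(j)\,\lambda^{-j}\deg v_j^*R\bigr)\ \ge\ \frac{\ell(\pi_*R)}{\deg\pi}\,\mathbb E(1_I).$$

*Proof of Theorem 2.1.* Since $X$ is simply connected, purity gives prime divisors $R\subset Y$ and $\Delta=\pi(R)$ with $\pi^*\Delta\ge2R$. Let $j\in I$, and suppose that $u_j$ is not contained in $\Delta$. Wherever $v_j$ meets $R$, the order $e$ of $u_j^*\Delta$ is at least two, and the order of $v_j^*R$ is at most $e/2\le e-1$. Hence
$$\deg v_j^*R\le\tau(\Delta,u_j).$$
Propositions 2.10 and 2.11, together with (2), give $\mathbb E(1_I)=0$. The ultrafilter was arbitrary, so $I$ has density zero. ∎

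## 3. Tangent directions and holonomy

The derivative of $f$ defines a birational self-map $g$ of $P$ that is an isomorphism in codimension one. Let $U_a\subset P$ be the preimage of the domain of $f^a$, for $a\geq0$. Then $g^a$ is an open immersion on $U_a$, every $\tilde u_j$ lies in $U_a$, and $\tilde u_{j+a}=g^a\circ\tilde u_j$.

**Lemma 3.1.** *A pseudo-effective class $\alpha$ on $X$ with $f^*\alpha=\alpha$ is zero.*

*Proof.* Consider the Zariski decomposition $\alpha=\alpha_++\alpha_-$ of [Bo, §4]. Here $q(\alpha_+)\ge0$ and $\alpha_-$ is an effective real divisor. The decomposition is characterized in terms of $q$ and the prime divisors, so $f$ preserves it. The components of $\alpha_-$ are periodic, whence $\alpha_-=0$. The class $\alpha_+$ lies in the negative definite space $\langle\theta^+,\theta^-\rangle^\perp$, whence $\alpha_+=0$. ∎

**Lemma 3.2.** *For every $i$, the curves $\tilde u_j$ with $j\ge i$ are dense in $P$.*

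*Proof.* As $i$ grows, their closures stabilize to a closed set $W$ that dominates $X$. Suppose that $W\neq P$. Then its generic fibre over $X$ is a nonempty proper closed subset of the generic fibre of $P$, and it is preserved by $g$.

For large $m$, the forms of degree $m$ vanishing on this subset define a saturated $f$-invariant subsheaf
$$0\ne\mathcal J\subsetneq\operatorname{Sym}^m\Omega_X .$$
Let $r$ be its rank. Dualizing the inclusion $\det\mathcal J\subset\bigwedge^r\operatorname{Sym}^m\Omega_X$, and using $T_X\simeq\Omega_X$, gives a nonzero map from a tensor power of $\Omega_X$ to $(\det\mathcal J)^{-1}$.

When $K_X$ is pseudo-effective, torsion-free quotients of tensor powers of $\Omega_X$ have pseudo-effective determinant [CP]. Thus $(\det\mathcal J)^{-1}$ is pseudo-effective, and Lemma 3.1 shows that it is trivial.

The inclusion is therefore given by a holomorphic tensor. By the Bochner principle, this tensor is parallel for a Ricci-flat Kähler metric [Be]. A general fibre of $\mathcal J$ is then invariant under the holonomy group $\operatorname{Sp}(d/2)$. But the symmetric powers of the standard representation of this group are irreducible, a contradiction. ∎

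*Proof of Proposition 2.9.* Let $\zeta_j$ be the point of the $\bar{\mathbb Q}$-scheme $P$ under the generic point of $\tilde u_j$. The set of these points is a Noetherian space on which $g$ acts continuously. By [BGT], the set $\{j:\zeta_j\in Z\}$ is the union of a set of Banach density zero and finitely many arithmetic progressions.

Suppose that it contains an infinite progression of difference $b$. Then all but finitely many $\zeta_j$ lie in the proper closed set $\bigcup_{a<b}\overline{g^a(Z\cap U_a)}$. This contradicts Lemma 3.2. ∎

## 4. Transversality via auxiliary sections

Fix a very ample divisor $A$ on $P$, and put $D=\dim P\ge3$. The map $g$ preserves the tautological class. Hence $(g^i)^*$ has norm $O(\lambda^i)$ on $\operatorname{NS}(P)$, and $\deg\tilde u_j^*A=O(\lambda^j)$. In particular, $\lambda^{-j}N(T,\tilde u_j)$ is bounded for every proper closed subscheme $T$.

**Lemma 4.1.** *Let $T\subset P$ be a closed subscheme of codimension at least two. There is a constant $c>0$ with the following property. For every $m\ge1$, there are $r\geq1$ and a nonzero $s\in H^0(P,rA)$ such that*
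$$\lambda^{-i}\operatorname{ord}_t\tilde u_{j+i}^{-1}(T)\ \le\ \frac{c\sqrt m}{r}\,\operatorname{ord}_t\tilde u_j^*s$$
*for all $0\le i<m$, all $j$ and all $t\in\mathbb P^1$.*

*Proof.* Choose effective divisors $F,F'$ containing $T$ and having no common component. Their pullbacks by $g^i$ also have no common component. There are positive integers $e_i=O(\lambda^i)$ such that $e_iA-(g^i)^*F$ and $e_iA-(g^i)^*F'$ are base point free.

Adding general members of these two systems, we obtain two divisors in $|e_iA|$ without a common component. They cut out a complete intersection $T_i$, with ideal $\mathcal I_i$. On $U_i$, the scheme $T_i$ contains $(g^i)^{-1}(T)$.

We have
$$\mathcal I_i^a/\mathcal I_i^{a+1}\simeq\mathcal O_{T_i}(-ae_iA)^{\oplus(a+1)}.$$
So membership in $\mathcal I_i^{w}$ imposes at most $\binom{w+1}{2}h^0(T_i,rA)$ conditions on $H^0(P,rA)$. Take
$$w_i=\Bigl\lfloor\frac{r}{De_i\sqrt m}\Bigr\rfloor .$$
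The degree of $T_i$ is $e_i^2A^D$. As $r\to\infty$, the total number of conditions for $0\le i<m$ is therefore at most
$$(1+o(1))\frac{A^Dr^D}{2D^2(D-2)!}.$$
For large $r$ this is less than $h^0(P,rA)\sim A^Dr^D/D!$. Some nonzero section thus lies in every $\mathcal I_i^{w_i}$, and it has the stated property. ∎

**Proposition 4.2.** *If $T\subset P$ has codimension at least two, then*
$$\kappa(T):=\mathbb E\bigl(\lambda^{-j}N(T,\tilde u_j)\bigr)=0 .$$

*Proof.* We use induction on $\dim T$, starting with the empty scheme. The ideal of $T$ contains a power of the product of the ideals of its reduced components. We may therefore assume that $T$ is integral.

For $a\ge1$, let $T^{(a)}$ be the scheme-theoretic closure of $T\cap(g^a|_{U_a})^{-1}(T)$. Suppose that $T^{(a)}=T$ for some $a$. Since $g^a|_{U_a}$ is an open immersion, we then have $(g^a|_{U_a})^{-1}(T)=T\cap U_a$. Hence $N(T,\tilde u_j)$ is periodic in $j$, and $\kappa(T)=0$.

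Otherwise, $\kappa(T^{(a)})=0$ for all $a$, by induction. Fix $m$, and take $r$ and $s$ from Lemma 4.1. By Proposition 2.9, we may discard those $j$ for which $\tilde u_j^*s=0$, or for which $\tilde u_{j+i}$ lies in $T$ for some $i<m$.

Fix $t\in\mathbb P^1$, and put $b_i=\operatorname{ord}_t\tilde u_{j+i}^{-1}(T)$ for $0\le i<m$. Let $b_{i_0}$ be the largest of these numbers. Then
$$\sum_i\lambda^{-i}b_i\le\lambda^{-i_0}b_{i_0}+\sum_{i<i'}\min(b_i,b_{i'}).$$
The minimum on the right is the order at $t$ of $\tilde u_{j+i}^{-1}(T^{(i'-i)})$. Summing over $t$ and applying Lemma 4.1 gives
$$\sum_{i<m}\lambda^{-i}N(T,\tilde u_{j+i})\le c\sqrt m\,\deg\tilde u_j^*A+\sum_{i<i'<m}N\bigl(T^{(i'-i)},\tilde u_{j+i}\bigr).$$
Multiply by $\lambda^{-j}$ and take means. We obtain $m\,\kappa(T)\le c'\sqrt m$, with $c'$ independent of $m$. Hence $\kappa(T)=0$. ∎

*Proof of Proposition 2.10.* Let $h$ be a local equation of $\Delta$. The equations $h(x)=0$ and $dh_x(v)=0$ define a closed subscheme $T\subset P$ of codimension at least two.

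Let $r_t$ be the vanishing order of $du_j$ at $t$. It is independent of $j$, because the orbit is regular. If $e=\operatorname{ord}_tu_j^*\Delta\ge1$, then differentiating $h\circ u_j$ shows that $\tilde u_j^{-1}(T)$ has order $e-1-r_t$ at $t$. Thus
$$\tau(\Delta,u_j)\le N(T,\tilde u_j)+\sum_tr_t,$$
and Proposition 4.2 applies. ∎

## 5. Ramification via fibre products

We now prove Proposition 2.11. Put $e=\deg\pi$.

By flattening and resolution of singularities, there is a birational morphism $\varepsilon:X_0\to X$, with $X_0$ smooth and projective, such that the strict transform $\pi_0:Y_0\to X_0$ of $\pi$ is finite and flat. Let $\Sigma\subset X$ be the image of the exceptional locus of $\varepsilon$. It has codimension at least two.

Let $R_0$ be the pullback of $R$ to $Y_0$, and put
$$M=eR_0-\pi_0^*\operatorname{Nm}(R_0)\in\operatorname{Pic}(Y_0).$$
The norm of $M$ is trivial. Choose an ample divisor $A_0=a\,\varepsilon^*L-E$ on $X_0$, with $E$ effective and exceptional, such that $\pi_0^*A_0\pm M$ are ample.

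Remove from $I$ the indices for which $u_j$ lies in $\Sigma$; they have density zero. For $j\in I$, the curves $u_j$ and $v_j$ lift uniquely to curves $\hat u_j$ on $X_0$ and $\hat v_j$ on $Y_0$. The numbers
$$x_j=\lambda^{-j}\deg\hat v_j^*M\qquad(j\in I)$$
are bounded, by (1) and the choice of $A_0$.

Let $\Delta_\pi$ be the branch divisor of the finite part of the Stein factorization of $\pi$. Call a finite set $J\subset\mathbb N$ *independent* if the divisors $(f^i)^*\Delta_\pi$, $i\in J$, pairwise have no common component. Since no divisor is periodic, every finite subset of $b\mathbb N$ is independent once $b$ is large.

**Lemma 5.1.** *For every $\delta>0$ there is an integer $m$ with the following property. For each independent set $J$ of size $m$, there is a proper closed subset $Z\subset X$ such that*
$$\frac1m\sum_{i\in J}x_{j+i}\ge-\delta$$
*whenever $j+J\subset I$ and $u_j$ is not contained in $Z$.*

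*Proof.* Choose a smooth projective model $X_J\to X$ on which the maps $\varepsilon^{-1}\circ f^i$, $i\in J$, become morphisms $\phi_i:X_J\to X_0$. Let $Y_J$ be the fibre product over $X_J$ of the covers $\phi_i^*Y_0$. It is finite and flat of degree $e^m$ over $X_J$.

We claim that $Y_J$ is integral. Consider the Galois closures of the corresponding function field extensions. By independence, the intersection of any one of them with the compositum of the others is unramified in codimension one over $X$. It is trivial, by purity and simple connectedness. The extensions are thus linearly disjoint, which proves the claim.

On $Y_J$, let $M_i$ be $\lambda^{-i}$ times the pullback of $M$ from the $i$-th factor, and let $H_i$ be the pullback of $\lambda^{-i}\phi_i^*A_0$. We also write $L$ for the pullback of $L$. Divide all intersection numbers on $Y_J$ by $e^m$. They have the following two properties.

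(a) *Monomials of degree $d$ in $L$, the $H_i$ and the $M_i$ are bounded independently of $J$.* Since $(f^i)^*L=O(\lambda^i)$, there is a constant $c$ such that all the classes $cL-H_i$ are pseudo-effective. This bounds the products of the nef classes $L$ and $H_i$. As $H_i\pm M_i$ are nef, the absolute value of any monomial is at most the monomial obtained by replacing each $M_i$ with $H_i$.

(b) *A monomial in which some $M_i$ occurs exactly once is zero.* Its other factors are pulled back from the fibre product with the $i$-th factor omitted. The norm of $M_i$ under this projection is trivial, so the projection formula gives the claim.

Put
$$\bar M=\frac1m\sum_{i\in J}M_i,\qquad H=L+\frac1m\sum_{i\in J}H_i,\qquad\alpha=H+\bar M.$$
Both $H$ and $\alpha$ are nef and big, and $H^d$ lies between two positive constants. In the expansion of $\bar M^r$, only $O(m^{r/2})$ monomials have no index occurring exactly once. Properties (a) and (b) therefore give $H^{d-1}\bar M=0$ and $H^{d-r}\bar M^r=O(1/m)$ for $2\le r\le d$. Consequently
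$$\alpha^d=H^d+O(1/m),\qquad\alpha^{d-1}H=H^d+O(1/m).\tag{4}$$

Let $s$ be the largest number such that $\alpha-sH$ is pseudo-effective. Diskant's inequality [BFJ, Theorem F] states that
$$(\alpha^{d-1}H)^{\frac d{d-1}}-(\alpha^d)(H^d)^{\frac1{d-1}}\ \ge\ \Bigl((\alpha^{d-1}H)^{\frac1{d-1}}-s\,(H^d)^{\frac1{d-1}}\Bigr)^d .$$
It is homogeneous, so our normalization does not affect it. By (4), we get $s\ge1-O(m^{-1/d})$, uniformly in $J$. For any $\delta'>0$, the class $\bar M+\delta'H$ is thus big once $m$ is large. It then has nonnegative degree on every curve not contained in a certain proper closed subset of $Y_J$. Let $Z$ contain the image of that subset and the locus over which $X_J\to X$ is not an isomorphism.

For $j$ as in the statement, the curves $\hat v_{j+i}$ define a lift of $u_j$ to $Y_J$. On this lift, $\bar M$ has degree $\lambda^j\cdot\frac1m\sum_i x_{j+i}$. By (1), $H$ has degree at most $c'\lambda^j$, with $c'$ independent of $j$ and $J$. It remains to take $\delta'=\delta/c'$. ∎

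*Proof of Proposition 2.11.* Let $\delta>0$ and $I_\delta=\{j\in I:x_j<-\delta\}$. Suppose that $\beta=\mathbb E(1_{I_\delta})>0$. Take $m$ from Lemma 5.1, and choose an independent set $J_0$ with $\beta|J_0|>m$.

The mean of $\#\{i\in J_0:j+i\in I_\delta\}$ is $\beta|J_0|$. Hence some $J\subset J_0$ of size $m$ satisfies $j+J\subset I_\delta$ for a set of $j$ of positive mean. This contradicts Lemma 5.1 and Proposition 2.9. So $\mathbb E(1_{I_\delta})=0$ for every $\delta$, and
$$\mathbb E\bigl(1_I(j)\,x_j\bigr)\ge0 .\tag{5}$$

Write $\operatorname{Nm}(R_0)=\varepsilon^*\pi_*R+E'$, with $E'$ exceptional. For $j\in I$ we have
$$e\deg v_j^*R=\lambda^jx_j+\deg u_j^*\pi_*R+\deg\hat u_j^*E'.$$
The last term is $O(N(\Sigma,u_j))$. By Proposition 4.2, applied to the preimage of $\Sigma$ in $P$, its absolute value divided by $\lambda^j$ has mean zero. The proposition now follows from (1) and (5). ∎

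## 6. Examples

### 6.1. Surfaces with finite automorphism group

Consider the lattices
$$\begin{pmatrix}-2&c\\c&-2\end{pmatrix}\quad(c\ge3),\qquad\qquad\langle2t\rangle\oplus\langle-2\rangle\quad(t>0\text{ not a square}).$$
Each is the geometric Néron–Severi lattice of a K3 surface over some number field [Hu, Remark 17.2.16]. These lattices are anisotropic and represent $-2$. The corresponding surfaces have no elliptic fibration and only finitely many automorphisms [Hu, §15.2].

For all sufficiently large $c$ or $t$, Theorem 1.1 gives the potential Hilbert property of $S^{[n]}$ for every such surface $S$ and every $n\ge2$.

### 6.2. An explicit birational map

Let $y\ge1$ and $t=2(y^2+y+1)$. Let $S$ have Néron–Severi lattice $\mathbb Zh\oplus\mathbb Ze$, where $h^2=2t$, $e^2=-2$ and $h\cdot e=0$. For $y=1$, this is the resolution of a one-nodal K3 surface of degree $12$.

Write $\delta$ for half the exceptional class of $S^{[2]}$, and put
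$$h_1=h-y\delta-(y+1)e,\qquad h_2=h-(y+1)\delta-ye,\qquad v=(2y+1)h-t(\delta+e).$$
The lattice $\Pi=\langle h_1,h_2\rangle$ has Gram matrix $\begin{pmatrix}2&4\\4&2\end{pmatrix}$, the lattice of a general Wehler surface in $\mathbb P^2\times\mathbb P^2$. It has no proper even overlattice and does not represent $-2$. Moreover $\Pi=v^\perp$ and $q(v)=-6t$, and all pairings of $v$ with $\operatorname{NS}(S^{[2]})$ are divisible by $2t$.

On $S^{[2]}$, the class of a prime divisor of negative square is proportional to a vector $r$ with $q(r)=-2$ [Mar, §9]. Suppose that the mirror of a vector $r$ of square $-2$ meets the positive cone of $\Pi_{\mathbb R}$. Then $q(r,v)^2\le12t<4t^2$, so $q(r,v)=0$ and $r\in\Pi$. This is impossible. After applying reflections, we may thus assume that the positive cone of $\Pi_{\mathbb R}$ lies in the chamber $\mathcal F$ of Lemma 2.5.

The involutions $x\mapsto q(x,h_i)h_i-x$ are Hodge monodromy operators [Mar, §9], and they preserve $\mathcal F$. They are therefore induced by birational maps. Their product is loxodromic, with $\lambda=7+4\sqrt3$. Its eigenclasses span $\Pi_{\mathbb R}$, so it has no periodic divisor by Lemma 2.3.

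By Proposition 2.8, $S^{[2]}$ has the potential Hilbert property for every such surface over a number field and every $y\geq1$.
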